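# Undecidability of Interpolation in Coalgebraic Modal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finitely axiomatized modal logics of rank 1, i.e. coalgebraic modal logics, are decidable and have the finite model property. Their interpolation properties are governed by a condition on a single transition step: weak preservation of finite surjective pullbacks by the type functor. We show that it is nevertheless undecidable whether such a logic has Craig interpolation, and whether it has uniform interpolation. Both problems are $\Pi^0_1$-complete over every finite signature containing a modality of positive arity, in particular for extensions of classical modal logic $\mathbf E$ by one axiom. They remain undecidable for a single monotone binary modality, and so does preservation of weak pullbacks by the type functor. For normal unary modalities, interpolation is decidable.

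## 1 Introduction

A logic has *Craig interpolation* if every valid implication factors through a formula in the variables common to its two sides. It has *uniform interpolation* if this formula can be chosen knowing only the antecedent and the common variables. For any family of logics one would like to know which members have these properties, and ideally to read the answer off the axioms.

We consider this question for logics of *rank 1*, in whose axioms each variable lies under exactly one modality. Examples are $K$, $KD$, classical and monotone modal logic, coalition logic, and logics of weighted systems. It was at one point claimed that every such logic with finitely many modalities has uniform interpolation [10]. Seifan, Schröder and Pattinson [16] refuted this claim. They also showed that uniform interpolation does hold if the modalities are separating and the type functor weakly preserves finite surjective pullbacks. This condition involves no nesting of modalities, and each instance of it is a finite check. One might therefore hope to turn it into a classification or an algorithm.

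We show that no algorithm exists. From a domino system $\mathcal D$ we compute two finitely axiomatized rank-1 logics with the following properties.

1. The logic $\mathcal L_{\mathcal D}$ has one unary modality. It has uniform interpolation if $\mathcal D$ is solvable, and lacks Craig interpolation otherwise (Theorem 5.1).
2. The logic $\mathcal L^+_{\mathcal D}$ has one monotone binary modality. It is the logic of a functor that preserves all weak pullbacks if $\mathcal D$ is solvable, and it lacks Craig interpolation otherwise (Theorem 6.1).

The first result determines the complexity of both interpolation problems for every finite signature (Theorem 5.2). It also shows that every sufficient criterion with checkable certificates misses some logic that has interpolation.

The difficulty is that in the solvable case *every* finite surjective pullback must be weakly preserved, so the axioms cannot simply describe a grid. Our logics instead assign a parity to each set of successors. Over a pullback, an axiom demands a two-colouring of the odd sets, subject to local constraints. By Ramsey's theorem, the colour may be assumed to depend only on the size of the set. The constraints then force a tiling to appear in the 2-adic digits of that size.

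The proofs of three auxiliary statements are in the appendix.

### Related Work

Craig interpolation is decidable for finitely axiomatized normal extensions of $S4$, by Maksimova's work (see [5]). Chagrov [4] showed that it is undecidable above $GL$, using axioms with nested modalities. For non-normal logics, many individual cases have been settled by sequent calculi [11, 1] and by the semantic criterion of [16]. We know of no earlier undecidability result for interpolation in rank 1.

Three ideas from other areas are related to our construction.

- Rydval [12, 13] proves complexity lower bounds for amalgamation of relational structures. He uses two "poles" on opposite sides of an amalgamation diagram, which impose constraints on the common part. Our main axiom adapts this device to Boolean algebras.
- Brenner, Hubička, Jahel and Nešetřil [3] show, by counting modulo powers of 2, that Boolean algebras with a parity map have no precompact Ramsey expansion. The same lifting of parities to counts underlies our reduction.
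- Greenfeld and Tao [7] encode domino problems by $p$-adic structure, using two primes. We have only the prime 2 available, and our encoding is different.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $a+b$ for the symmetric difference of sets. For a family of numbers $w_i$ we put $w_S=\sum_{i\in S}w_i$, and for a family of sets $a_i$ we put $a_S=\bigcup_{i\in S}a_i$.

### 2.1 Set Functors and Weak Pullbacks

Let $P$ be the pullback of $X\xrightarrow{f}Z\xleftarrow{g}Y$, and let $\mathsf F$ be a set functor. Elements $s\in\mathsf FX$ and $t\in\mathsf FY$ *match* if $\mathsf Ff(s)=\mathsf Fg(t)$. An *amalgam* of $s$ and $t$ is an element of $\mathsf FP$ that projects to both. The functor *weakly preserves* the pullback if every matching pair has an amalgam.

The pullback is *finite surjective* if all its sets are finite and $f,g$ are onto. In that case, taking preimages identifies $\mathcal PZ$, $\mathcal PX$, $\mathcal PY$ with Boolean subalgebras $\mathfrak A_0,\mathfrak A_1,\mathfrak A_2$ of $\mathcal PP$. Over each point of $Z$, the pullback is a non-empty product, so $\mathfrak A_1\cap\mathfrak A_2=\mathfrak A_0$. We call a subset of $P$ *old* if it lies in $\mathfrak A_1\cup\mathfrak A_2$, and *new* otherwise.

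### 2.2 Coalgebraic Modal Logic

A *signature* is a finite set of modalities with finite arities. The *rank* of a formula is its modal nesting depth. A *rank-1 axiom* is a Boolean combination of formulas $\heartsuit(\pi_1,\dots,\pi_n)$ with propositional $\pi_i$. A set of such axioms generates a *rank-1 logic* $\mathcal L$ by propositional reasoning, substitution and replacement of equivalents. With one unary modality $\Box$ and no axioms, this is $\mathbf E$.

A *structure* on a set $X$ assigns to each $n$-ary modality a map $(\mathcal PX)^n\to\{0,1\}$. For the signature $\{\Box\}$, it is a single map $s:\mathcal PX\to\{0,1\}$. Functions act on structures by precomposition with preimage. The *type functor* $\mathsf F$ of $\mathcal L$ sends $X$ to the set of structures that satisfy the axioms under all valuations in $\mathcal PX$. Thus an amalgam of $s$ and $t$ is a structure on $P$ that satisfies the axioms and restricts to $s$ on $\mathfrak A_1$ and to $t$ on $\mathfrak A_2$.

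A *model* is a coalgebra $\xi:C\to\mathsf FC$ with a valuation. A state $c$ satisfies $\heartsuit(\phi_1,\dots,\phi_n)$ if $\xi(c)$ assigns $1$ to the tuple of extensions of the $\phi_i$.

**Fact 2.1** ([8, 14, 15])**.** *A rank-1 logic consists of the formulas valid in all its models, equivalently in all its finite models. It is decidable if it is finitely axiomatized.*

We state axioms as conditions on structures. A condition on all *pairwise disjoint* sets $a_1,\dots,a_n$ becomes an axiom by substituting $p_i\land\neg p_1\land\dots\land\neg p_{i-1}$ for $a_i$.

Let $\phi$ be a formula over a finite set $V_1$ of variables, and let $V_0\subseteq V_1$. A *uniform interpolant* for $\phi$ and $V_0$ is a consequence $\rho$ of $\phi$ over $V_0$ that implies every consequence of $\phi$ containing no variable from $V_1\setminus V_0$. The logic has *uniform interpolation* if such a $\rho$ always exists.

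## 3 Surjective Weak Pullbacks

We work throughout with the following form of the criterion from [16].

**Proposition 3.1.** *For a rank-1 logic $\mathcal L$ with type functor $\mathsf F$, the following are equivalent.*

1. *$\mathsf F$ weakly preserves finite surjective pullbacks.*
2. *$\mathcal L$ has uniform interpolation.*
3. *$\mathcal L$ has Craig interpolation.*

The implications $1\Rightarrow2\Rightarrow3$ are from [16], and the equivalence is noted in [6] for monotone modalities. Since we need it without monotonicity, the appendix contains a direct proof.

**Remark 3.2.** It is stated in [16] that the neighbourhood functor violates condition 1. In fact it satisfies the condition: matching structures agree on $\mathfrak A_1\cap\mathfrak A_2$, and we obtain an amalgam by assigning $0$ to all new sets.

**Parity.** For a structure $s:\mathcal PX\to\{0,1\}$, put
$$\mu_s(a)=s(a)+s(X\setminus a)\in\mathbb Z/2 .$$
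Call $a$ *even* or *odd* according to this value. We will impose the axiom
$$\mu_s(a+b)=\mu_s(a)+\mu_s(b).\tag{Par}$$
On a finite set, (Par) says that the parity of a set is the sum of the parities of its points. The set $X$ itself is then even, because $\mu_s(X)=\mu_s(\emptyset)$.

**Lemma 3.3.** *Let $s,t$ be matching structures over a finite surjective pullback, both satisfying* (Par)*. Then there is $O\subseteq P$ such that $|c\cap O|\bmod 2$ equals $\mu_s(c)$ for $c\in\mathfrak A_1$, and equals $\mu_t(c)$ for $c\in\mathfrak A_2$.*

*Proof.* The two fibres over a point $z\in Z$ have the same parity $\epsilon$. Choose points $x_0,y_0$ in these fibres. Give $(x,y_0)$ the parity of $x$ for $x\ne x_0$, and give $(x_0,y)$ the parity of $y$ for $y\neq y_0$. Give $(x_0,y_0)$ the parity $\mu_s(\{x_0\})+\mu_t(\{y_0\})+\epsilon$, and make all other points over $z$ even. All row and column sums are then correct. Let $O$ be the set of odd points. ∎

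## 4 Admissible Patterns

A *domino system* $\mathcal D=(\Theta,R_h,R_v)$ is a finite set of tiles with two binary relations. It is *solvable* if there is $\tau:\mathbb N^2\to\Theta$ such that for all $i,n$,
$$(\tau(i,n),\tau(i,n+1))\in R_h,\qquad(\tau(i,n),\tau(i+1,n))\in R_v .$$
By compactness, it suffices to tile arbitrarily large squares. Solvability is $\Pi^0_1$-complete [2].

A *pattern of length $r$* is a map from the subsets of $[r]$ of even size to $\{0,1\}$. This section proves the combinatorial core of the reduction.

**Theorem 4.1.** *From $\mathcal D$ one can compute an even number $r\geq4$ and a set of patterns of length $r$, called* admissible*, with the following properties.*

1. *If $\mathcal D$ is solvable, there is $G:\mathbb Z\to\{0,1\}$ such that $S\mapsto G(m+w_S/2)$ is admissible for all integers $m$ and all odd integers $w_1,\dots,w_r$.*
2. *If $\mathcal D$ is not solvable, there is a finite set $U$ such that for every $\kappa:\mathcal PU\to\{0,1\}$ there are pairwise disjoint $a_0,\dots,a_r\subseteq U$ of odd size for which $S\mapsto\kappa(a_0\cup a_S)$ is not admissible.*

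For a large power $Q$ of $2$, the map $G$ will store the tile $\tau(i,n)$ in the residue class of $Q^i$ modulo $Q^n$. The tile is read by sampling $G$ along an arithmetic progression of difference roughly $Q^n$. Multiplying the difference by $Q$ increments $n$, and multiplying the residue by $Q$ increments $i$.

### Codes and tables

A *label* is a tile or the extra symbol $\star$. We identify $\mathbb Z/Q$ with $\{0,\dots,Q-1\}$.

**Lemma 4.2.** *One can compute $Q=2^k\ge4$ and, for each label $\lambda$, a map $c_\lambda:\{2,\dots,Q-1\}\to\{0,1\}$ such that:*

- **(C1)** *If $\varphi$ is an affine bijection of $\mathbb Z/Q$ and $c_\lambda(j)=c_{\lambda'}(\varphi(j))$ whenever $j,\varphi(j)\geq2$, then $\lambda=\lambda'$ and $\varphi$ is the identity.*
- **(C2)** *For each $\lambda$, the inequality $c_\lambda(j)\ne c_\lambda(j+Q/2)$ holds for some even $j$ and for some odd $j$ with $2\le j<Q/2$.*

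A random choice works for large $k$; the estimate is in the appendix.

Put $M=2Q^2$. A *table* is a map $T:\mathcal P[Q]\times\{0,\dots,M\}\to\{0,1\}$. It should be thought of as listing the colours of the numbers $m+b_I+sd$, for a base $m$, shifts $b_1,\dots,b_Q$ and a step $d$. For $I\subseteq[Q]$, $s\geq0$ and $u\ge1$, we say that

- $(I,s,u)$ *reads* $\lambda$ if $T(I,s+uj)=c_\lambda(j)$ for all $2\le j<Q$;
- $(I,s,u)$ *shows* $\lambda$ if $(I,s+ui,u)$ reads $\lambda$ for some $0\le i<Q$.

The table is *rooted* if $(\emptyset,s,u)$ reads $\star$ for some $s,u<Q$. It is *correct* if it satisfies the following rules, where $\theta,\theta'$ range over tiles.

- **(R1)** $(\emptyset,0,1)$ and $(\emptyset,Q,1)$ read the same labels.
- **(R2)** If $(\emptyset,0,1)$ reads $\star$, then $(\emptyset,0,Q)$ shows $\star$ and $(\emptyset,1,Q)$ shows some tile.
- **(R3)** If $(\emptyset,0,1)$ reads $\theta$, then $(\emptyset,0,Q)$ shows some $\theta'$ with $(\theta,\theta')\in R_h$.
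- **(R4)** If $(\emptyset,0,1)$ reads $\star$, every $(\{l\},0,1)$ reads $\theta$, and $([Q],0,1)$ shows $\theta'$, then $([Q],0,1)$ reads $\theta'$ and $(\theta,\theta')\in R_v$.

All table entries used here have second index at most $M$.

**Definition 4.3.** Put $q=(M+1)MQ^3$ and $r=2(Q+q)$. Split $[r]$ into the pairs $B_l=\{2l-1,2l\}$ for $l\in[Q+q]$. A pattern $\gamma$ is *admissible* if the following hold.

- **(A)** If there is a function $h$ with $\gamma(S)=h(|S|/2)$ for all $S$, then the table $(I,s)\mapsto h(s)$ is rooted.
- **(B)** If a table $T$ satisfies $\gamma(B_I\cup B_J)=T(I,|J|)$ for all $I\subseteq[Q]$ and all $J\subseteq[Q+q]\setminus[Q]$ with $|J|\le M$, then $T$ is correct.

### From tilings to colourings

Let $\tau$ solve $\mathcal D$. The *nodes of depth $n$* are the number $0$, labelled $\star$, and the numbers $Q^i$ with $i<n$, labelled $\tau(i,n)$. A node of depth $n+1$ reduces modulo $Q^n$ to a node of depth $n$. The *$n$-th digit* of an integer $m$ is $\lfloor m/Q^n\rfloor\bmod Q$.

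Suppose that for some $n$, the residue $m\bmod Q^n$ is a node of depth $n$ with label $\lambda$, and the $n$-th digit $\delta$ of $m$ is at least $2$. Then put $G(m)=c_\lambda(\delta)$. There is at most one such $n$, since nodes have only the digits $0$ and $1$. If there is none, put $G(m)=0$. It follows from the definition that

$$\text{if $m\bmod Q^n$ is not a node of depth $n$, then $G$ is constant on $m+Q^n\mathbb Z$.}\tag{1}$$

We write $v$ for the 2-adic valuation. The next lemma says that labels can be read in spite of small errors, and are never misread.

**Lemma 4.4.** *Let $d\ne0$, and let $m_j\equiv m+jd\pmod{2^{v(d)+k}}$ for $2\le j<Q$. The following are equivalent.*

1. *$G(m_j)=c_\lambda(j)$ for all $2\le j<Q$.*
2. *For some $n$, we have $d\equiv Q^n\pmod{Q^{n+1}}$, and $m$ is congruent modulo $Q^{n+1}$ to a node of depth $n$ labelled $\lambda$.*

*Proof.* The implication $2\Rightarrow1$ holds by the definition of $G$.

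Assume 1, and write $d=Q^nd_0$ with $v(d_0)<k$. All $m_j$ are congruent to $m$ modulo $Q^n$. By (C2), $c_\lambda$ is not constant, so by (1), $m\bmod Q^n$ is a node of depth $n$. Let $\lambda'$ be its label, and let $\delta$ be the $n$-th digit of $m$. The $n$-th digit of $m_j$ is $\varphi(j)=\delta+jd_0\bmod Q$. Hence
$$c_\lambda(j)=c_{\lambda'}(\varphi(j))\qquad\text{whenever }j,\varphi(j)\ge2 .$$

Suppose that $d_0$ is even. Then all values of $\varphi$ have the same parity, so at most one of $0,1$ is a value. Since $v(d_0)<k$, all arguments at which $\varphi$ takes that value have the same parity. On the other parity class, $\varphi$ avoids $0$ and $1$, and $\varphi(j+Q/2)=\varphi(j)$. So $c_\lambda(j+Q/2)=c_\lambda(j)$ on that class, contradicting (C2).

Thus $d_0$ is odd and $\varphi$ is a bijection. By (C1), $\lambda=\lambda'$, $\delta=0$ and $d_0\equiv1\pmod Q$. ∎

*Proof of Theorem 4.1(1).* Let $\gamma(S)=G(m+w_S/2)$.

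*Condition (A).* Let $h$ be as in (A). Some $2M$ of the $w_i$ are congruent modulo $2Q$ to the same odd number $w$. Taking $S$ among their indices shows that for $s\le M$, $h(s)$ is the value of $G$ at a number congruent to $m+sw$ modulo $Q$. Choose $s,u<Q$ with $m+sw\equiv0$ and $uw\equiv1$ modulo $Q$. Then $h(s+uj)=c_\star(j)$ for $2\le j<Q$, as required.

*Condition (B).* Let $T$ be as in (B). The numbers $w_{B_l}/2$ form shifts $b_1,\dots,b_Q$ followed by steps $d_1,\dots,d_q$, and
$$T(I,|J|)=G(m+b_I+d_J)\qquad(I\subseteq[Q],\ J\subseteq[q],\ |J|\le M).$$
The *level* of a step $d$ is $\lfloor v(d)/k\rfloor$, with $0$ having level $\infty$. By the choice of $q$, either there are $M+2$ distinct levels, or some level contains $MQ^3$ steps. This leaves three cases.

*Case 1: there are $M+2$ steps of distinct levels.* Number them so that their levels are $n_1<n_2<\cdots$. One of $m$ and $m+d_1$ has non-zero $n_1$-th digit. Adding $d_2$ if necessary, we obtain $m'=m+d_J$ with $J\subseteq\{1,2\}$ whose digits at both $n_1$ and $n_2$ are non-zero. Nodes have at most one non-zero digit, so by (1), $G$ is constant on $m'+Q^{n_2+1}\mathbb Z$.

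The other $M$ steps are multiples of $Q^{n_2+1}$. Hence $T(\emptyset,s)$ is constant for $2\le s\le M$. Neither $(\emptyset,0,1)$ nor $(\emptyset,Q,1)$ reads a label, so all rules hold vacuously.

*Case 2: there are $M$ steps equal to $0$.* Then $T(\emptyset,s)$ is constant, and again all rules hold vacuously.

*Case 3: there are $M$ steps of the same finite level $n$ that are congruent modulo $Q^{n+3}$.* Let $d$ be one of them. Then $T(I,s)$ is the value of $G$ at a number congruent to $m+b_I+sd$ modulo $Q^{n+3}$. So Lemma 4.4 applies to the triples $(I,s,1)$ and $(I,s,Q)$, with differences $d$ and $Qd$.

If $d\not\equiv Q^n\pmod{Q^{n+1}}$, no triple $(I,s,1)$ reads a label and we are done. Otherwise, put $p=m+b_I+sd$. The lemma gives:

- $(I,s,1)$ reads $\lambda$ iff $p$ is congruent modulo $Q^{n+1}$ to a node of depth $n$ labelled $\lambda$;
- $(I,s,1)$ shows $\lambda$ iff $p$ is congruent modulo $Q^{n}$ to such a node;
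- $(I,s,Q)$ shows $\lambda$ iff $p$ is congruent modulo $Q^{n+1}$ to a node of depth $n+1$ labelled $\lambda$.

Rule (R1) holds because $Qd\equiv0\pmod{Q^{n+1}}$. Rule (R2) holds because $0$ and $Q^n$ are nodes of depth $n+1$. Rule (R3) holds because $(\tau(i,n),\tau(i,n+1))\in R_h$.

The premises of (R4) say that $m\equiv0$ and $b_l\equiv Q^{i_l}$ modulo $Q^{n+1}$, where $i_l<n$ and $\tau(i_l,n)=\theta$. They also say that
$$\sum_{l=1}^Q Q^{i_l}\equiv Q^{i}\pmod{Q^n}$$
for some $i<n$ with $\tau(i,n)=\theta'$. Both sides lie between $1$ and $Q^n$, so they are equal. If the $i_l$ were not all equal, the left side would have digit sum $Q$ in base $Q$, which is impossible. Hence $i_l=i-1$ for all $l$. It follows that $(\theta,\theta')\in R_v$ and that $m+b_{[Q]}\equiv Q^i\pmod{Q^{n+1}}$. So $([Q],0,1)$ reads $\theta'$. ∎

### From colourings to tilings

*Proof of Theorem 4.1(2).* Suppose that every finite set $U$ has a colouring $\kappa$ for which all the patterns in question are admissible. We show that $\mathcal D$ is solvable.

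By Ramsey's theorem, a large enough $U$ has a subset of size $4N+1$ on whose subsets $\kappa$ depends only on cardinality. For $|j|\le N$, let $\chi_N(j)$ be the colour of the subsets of size $2(j+N)+1$. Let $\chi:\mathbb Z\to\{0,1\}$ be a pointwise limit of a subsequence of the $\chi_N$. Then $S\mapsto\chi(m+w_S/2)$ is admissible for all $m\in\mathbb Z$ and all positive odd $w_1,\dots,w_r$.

Every positive integer is half the sum of two positive odd numbers. So by (B), all tables
$$(I,s)\mapsto\chi(m+b_I+sd)\qquad(m\in\mathbb Z,\ \ b_l,d\ge1)$$
are correct. Say that $(m,d)$ *reads* $\lambda$ if $\chi(m+jd)=c_\lambda(j)$ for $2\le j<Q$. By (A), with $m=0$ and all $w_i=1$, some pair $(s,u)$ reads $\star$. Replacing $\chi$ by $j\mapsto\chi(s+uj)$ preserves the correctness of all tables, so we may assume that $(0,1)$ reads $\star$. By (R1), the labels read by $(m,d)$ depend only on $m$ modulo $Qd$.

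By induction on $n$, we construct tiles $\tau(i,n)$ for $i<n$, an integer $m$, and a positive integer $b\equiv1\pmod Q$ such that
$$(m,Q^n)\text{ reads }\star,\qquad(m+Q^ib,\,Q^n)\text{ reads }\tau(i,n)\quad(i<n).$$
For $n=0$, take $m=0$ and $b=1$.

For the inductive step, put $d=Q^{n+1}$. By (R2), there is $m'\equiv m\pmod d$ such that $(m',d)$ reads $\star$. For each $i\le n$, there is moreover $p_i\equiv m+Q^ib\pmod d$ such that $(p_i,d)$ reads a tile, which we call $\tau(i,n+1)$:

- For $i<n$ this follows from (R3), which also gives $(\tau(i,n),\tau(i,n+1))\in R_h$.
- For $i=n$ it follows from (R2), since $Q^nb\equiv Q^n\pmod d$.

By (R1) we may assume that $p_0>m'$. Put $b'=p_0-m'$. Then $b'\equiv b\pmod d$, and so $p_i\equiv m'+Q^ib'\pmod d$ for all $i\le n$.

We claim that $(m'+Q^ib',d)$ reads $\tau(i,n+1)$ for all $i\le n$. This is clear for $i=0$. Suppose it holds for some $i<n$, and consider the table with base $m'$, step $d$ and all $Q$ shifts equal to $Q^ib'$. In this table, $([Q],0,1)$ shows $\tau(i+1,n+1)$, by the congruence for $p_{i+1}$ and (R1). Rule (R4) now gives the claim for $i+1$, together with $(\tau(i,n+1),\tau(i+1,n+1))\in R_v$.

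This completes the induction. We have tiled $\{(i,n)\mid i<n\}$, which contains arbitrarily large squares. ∎

## 5 Undecidability of Interpolation

Fix $\mathcal D$, and take $r$ and the admissible patterns from Theorem 4.1. We define an axiom (Dom) for structures $s:\mathcal PX\to\{0,1\}$. It quantifies over pairwise disjoint sets
$$x,\ x',\ y,\ y',\quad a_0,\dots,a_r,\quad a_0',\dots,a_r' .$$
Let $\mathfrak C_0$ be the Boolean algebra generated by $x\cup x'$, $y\cup y'$ and all $a_i,a_i'$. Let $\mathfrak C_1$ be generated by $\mathfrak C_0$ and $x$, and let $\mathfrak C_2$ be generated by $\mathfrak C_0$ and $y$. The premises of (Dom) are:

- **(P1)** The sets $x,x',y,y'$ are even, and all $a_i,a_i'$ are odd.
- **(P2)** $s(c)=1$ for every even $c\in\mathfrak C_1\cup\mathfrak C_2$.
- **(P3)** $s(a_1\cup e)\neq s(a_1)$ for each $e\in\{x,x',y,y'\}$.

Its conclusion is that at least one of the two patterns
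$$S\mapsto s(x\cup y\cup a_0\cup a_S),\qquad S\mapsto s(x'\cup y'\cup a_0'\cup a'_S)$$
is admissible.

All of this is a Boolean condition on the values of $s$ at finitely many Boolean terms. So (Dom) is a rank-1 axiom, computable from $\mathcal D$. Let $\mathcal L_{\mathcal D}$ be the extension of $\mathbf E$ by the conjunction of (Par) and (Dom).

**Theorem 5.1.** *If $\mathcal D$ is solvable, then $\mathcal L_{\mathcal D}$ has uniform interpolation. Otherwise, it does not have Craig interpolation.*

*Proof.* We apply Proposition 3.1 to the type functor $\mathsf F$ of $\mathcal L_{\mathcal D}$.

**The solvable case.** Let $s\in\mathsf FX$ and $t\in\mathsf FY$ match over a finite surjective pullback $P$, which we may assume to be non-empty. Take $G$ from Theorem 4.1 and $O$ from Lemma 3.3, and fix a point $p_0\in P$. Define $u:\mathcal PP\to\{0,1\}$ by $s$ and $t$ on old sets. On new sets, put
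$$u(c)=\begin{cases}0&\text{if $|c\cap O|$ is even,}\\ G\big((|c\cap O|-1)/2\big)&\text{if $|c\cap O|$ is odd and $p_0\notin c$,}\\ 1-u(P\setminus c)&\text{if $|c\cap O|$ is odd and $p_0\in c$.}\end{cases}$$
Complements of new sets are new, and $|O|$ is even. So $u$ is well defined, and $\mu_u(c)=|c\cap O|\bmod2$ for all $c$. Thus $u$ satisfies (Par).

Consider sets satisfying the premises of (Dom) in $u$. By (P2), all even members of $\mathfrak C_1$ are old. They form a group under $+$. A group covered by two subgroups equals one of them, so the even members of $\mathfrak C_1$ all lie in $\mathfrak A_1$ or all lie in $\mathfrak A_2$.

These members generate $\mathfrak C_1$. Indeed, $\mathfrak C_1$ has at least three odd atoms by (P1), so each odd atom is the intersection of two even members. Hence $\mathfrak C_1$ is contained in $\mathfrak A_1$ or in $\mathfrak A_2$. The same holds for $\mathfrak C_2$.

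If $\mathfrak C_1$ and $\mathfrak C_2$ lie in the same $\mathfrak A_i$, the conclusion of (Dom) is inherited from $s$ or $t$. Otherwise, up to symmetry,
$$\mathfrak C_0\subseteq\mathfrak A_0,\qquad x,x'\in\mathfrak A_1\setminus\mathfrak A_0,\qquad y,y'\in\mathfrak A_2\setminus\mathfrak A_0 .$$
Then every set of the form $x+y+c$ or $x'+y'+c$ with $c\in\mathfrak A_0$ is new. So all sets occurring in the two patterns are new, and they are odd by (P1).

The two patterns involve disjoint parts of $P$, so one of these parts misses $p_0$. Say it is the first. Put $w_i=|a_i\cap O|$ and $m=(|(x\cup y\cup a_0)\cap O|-1)/2$. The first pattern is then $S\mapsto G(m+w_S/2)$, which is admissible. Thus $u$ satisfies (Dom), and is an amalgam of $s$ and $t$.

**The unsolvable case.** Take $U$ from Theorem 4.1 and a disjoint copy $U'$. Put
$$Z=U\sqcup U'\sqcup\{z_0,z_1,z_2\}.$$
Let $X$ arise from $Z$ by splitting $z_1$ into two points $p_1,p_1'$, and let $Y$ arise by splitting $z_2$ into $p_2,p_2'$. In the pullback $P$ of the collapsing maps, both points are split.

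Define $s$ on $X$ by
$$s(c)=\begin{cases}1&\text{if $|c\cap(U\cup U')|$ is even,}\\ |c\cap\{z_0,p_1,p_1'\}|\bmod2&\text{otherwise.}\end{cases}$$
Define $t$ on $Y$ in the same way, using $\{z_0,p_2,p_2'\}$. Both structures satisfy (Par), with $U\cup U'$ as the set of odd points. They match, because $p_i$ and $p_i'$ cancel on sets coming from $Z$.

Both also satisfy (Dom) vacuously. In $s$, premises (P1) and (P3) would require four pairwise disjoint sets to meet the three-element set $\{z_0,p_1,p_1'\}$. The same applies to $t$.

Suppose that $u\in\mathsf FP$ is an amalgam. Put $x=\{p_1\}$, $x'=\{p_1'\}$, $y=\{p_2\}$ and $y'=\{p_2'\}$. Apply Theorem 4.1(2) to the colourings
$$a\mapsto u(x\cup y\cup a)\ \text{ of }\mathcal PU,\qquad a\mapsto u(x'\cup y'\cup a)\ \text{ of }\mathcal PU' .$$
We obtain pairwise disjoint sets $a_i\subseteq U$ and $a_i'\subseteq U'$ of odd size for which neither pattern is admissible. Here $\mathfrak C_1\subseteq\mathfrak A_1$ and $\mathfrak C_2\subseteq\mathfrak A_2$, so (P1)–(P3) hold by the definitions of $s$ and $t$. Thus $u$ violates (Dom), a contradiction. ∎

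**Theorem 5.2.** *Fix a finite signature with at least one modality of positive arity. Given finitely many rank-1 axioms, it is $\Pi^0_1$-complete to decide whether the logic they generate has Craig interpolation, and likewise for uniform interpolation.*

*Proof.* For each finite pullback, weak preservation can be checked by exhaustive search. So both problems are in $\Pi^0_1$ by Proposition 3.1.

For hardness, choose $\heartsuit$ of positive arity and read $\Box p$ as $\heartsuit(p,\dots,p)$. To the axioms of $\mathcal L_{\mathcal D}$ add $\heartsuit(p_1,\dots,p_n)\leftrightarrow\Box p_1$, and axioms making all other modalities false. The type functor is unchanged up to isomorphism, so Theorem 5.1 and Proposition 3.1 apply. ∎

The remaining signatures are trivial: if all modalities are nullary, the type functor is constant and interpolation always holds.

**Corollary 5.3.** *The finite sets of rank-1 axioms that yield interpolation are not recursively enumerable. There is no computable bound, in terms of the axioms, on the size of the smallest finite surjective pullback that fails to be weakly preserved.*

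*Proof.* Either an enumeration or a bound would make the problems of Theorem 5.2 decidable. ∎

In particular, no proof-theoretic method can cover all rank-1 logics with interpolation if it proceeds by exhibiting a finite calculus that passes an effective test.

## 6 Monotone and Normal Modalities

The modality of $\mathcal L_{\mathcal D}$ is not monotone. We obtain a monotone one by recording a support. Let $\mathsf F$ be the type functor of $\mathcal L_{\mathcal D}$, and put
$$\mathsf F^+X=\{(S,s)\mid S\subseteq X\text{ finite and non-empty},\ s\in\mathsf FS\}.$$
A map $h$ sends $(S,s)$ to $(h[S],\mathsf Fh'(s))$, where $h':S\to h[S]$ is the restriction of $h$. Interpret a binary modality by declaring $\heartsuit(a,b)$ true in $(S,s)$ iff
$$S\subseteq a\cup b,\quad\text{and}\quad S\cap a\cap b\neq\emptyset\ \text{ or }\ s(a\cap S)=1 .$$
This is natural in $X$. It is also monotone: if $a,b$ cover $S$ and we enlarge them without creating an overlap on $S$, then $a\cap S$ does not change.

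Abbreviate $\heartsuit(p,p)$ by $\blacksquare p$ and $\heartsuit(p,\neg p)$ by $\Box p$. Let $\mathcal L^+_{\mathcal D}$ be generated by the axioms of $\mathcal L_{\mathcal D}$ for $\Box$, together with
$$\blacksquare\top,\qquad\neg\blacksquare\bot,\qquad\blacksquare(p\land q)\leftrightarrow(\blacksquare p\land\blacksquare q),\qquad\blacksquare(p\leftrightarrow q)\to(\Box p\leftrightarrow\Box q),$$
$$\heartsuit(p,q)\leftrightarrow\big(\blacksquare(p\lor q)\land(\neg\blacksquare\neg(p\land q)\lor\Box p)\big).$$

These axioms hold in every $(S,s)$, where $\blacksquare a$ means $S\subseteq a$ and $\Box a$ means $s(a\cap S)=1$. Conversely, on a finite set, the first three axioms determine a non-empty set $S$. The fourth makes $\Box$ a structure on $S$, and the last recovers $\heartsuit$. So the type functor of $\mathcal L^+_{\mathcal D}$ agrees with $\mathsf F^+$ on finite sets. By Fact 2.1, $\mathcal L^+_{\mathcal D}$ is the logic of $\mathsf F^+$-coalgebras.

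**Theorem 6.1.** *If $\mathcal D$ is solvable, then $\mathsf F^+$ weakly preserves all pullbacks and $\mathcal L^+_{\mathcal D}$ has uniform interpolation. Otherwise, $\mathsf F^+$ fails to weakly preserve some finite surjective pullback, and $\mathcal L^+_{\mathcal D}$ lacks Craig interpolation.*

*Proof.* Let $\mathcal D$ be solvable, and let $(S,s)$ and $(S',t)$ match over an arbitrary pullback of maps $f,g$. Then $S\to f[S]=g[S']\leftarrow S'$ has a finite surjective pullback $R$, contained in the given pullback. By the proof of Theorem 5.1, $s$ and $t$ have an amalgam $u\in\mathsf FR$. Then $(R,u)$ is the required amalgam.

Let $\mathcal D$ be unsolvable, and take $s\in\mathsf FX$ and $t\in\mathsf FY$ from the proof of Theorem 5.1. If $(X,s)$ and $(Y,t)$ had an amalgam $(R,u)$, the image of $u$ under the inclusion $R\subseteq P$ would be an amalgam of $s$ and $t$. So they have none.

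The claims about interpolation follow by Proposition 3.1. ∎

Thus, for functors presented by finitely many monotone modalities and rank-1 axioms, every property that follows from weak pullback preservation and implies Craig interpolation is undecidable. This covers weak pullback preservation itself. It also covers the existence of a quasifunctorial diagonal-preserving lax lifting: the Barr extension of a weak-pullback-preserving functor is such a lifting, and any such lifting yields uniform interpolation when the functor preserves finite sets [9].

For normal unary modalities the situation is different.

**Proposition 6.2.** *Craig and uniform interpolation are decidable for finitely axiomatized rank-1 logics in which all modalities are unary and normal.*

## 7 Conclusions

We have shown that Craig and uniform interpolation are $\Pi^0_1$-complete properties of finitely axiomatized rank-1 logics, over every finite signature with a modality of positive arity. The pullback criterion describes these logics exactly, but it cannot be replaced by an effective one. This remains so for monotone modalities, where the reduction also shows that weak pullback preservation is undecidable.

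Two cases between Theorem 6.1 and Proposition 6.2 remain open: monotone unary modalities, and normal modalities of higher arity. We do not know how to represent parity in either setting while retaining amalgams.

## A Omitted Proofs

**Proof of Proposition 3.1.** If $\mathsf F1=\emptyset$, the logic is inconsistent and all three conditions hold. Assume otherwise. The implication $2\Rightarrow3$ is immediate.

*$1\Rightarrow2$.* For a finite set $V$ of variables, define finite sets of *types* by
$$T_0(V)=2^V,\qquad T_{n+1}(V)=2^V\times\mathsf FT_n(V).$$
The $0$-type of a state is its valuation. Its $(n+1)$-type is its valuation together with the image of its transition structure under the $n$-type map. By induction, formulas over $V$ of rank at most $n$ define exactly the sets of $n$-types. Every type is realized: given a model realizing all $n$-types, we realize any $(n+1)$-type by adding a root, since $\mathsf F$ preserves surjections. In particular, the restriction maps between sets of types are surjective.

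Let $V_0=V_1\cap V_2$ and $m\geq n$. We claim that the map
$$T_m(V_1\cup V_2)\to T_n(V_1)\times_{T_n(V_0)}T_m(V_2)$$
is surjective. For $n=0$, realize the given $m$-type and extend the valuation. To pass from $(n,m)$ to $(n+1,m+1)$, first amalgamate the two transition structures over the displayed pullback, using condition 1. Then lift the amalgam along the image of the displayed surjection under $\mathsf F$, and combine the two valuations.

Now let $\phi$ have rank $n$ over $V_1$. Let $\rho$ define the set of restrictions to $V_0$ of the $n$-types satisfying $\phi$. Then $\phi$ implies $\rho$. Let $\psi$ be a consequence of $\phi$ over $V_2$, of rank at most $m$. By the claim, every $m$-type over $V_2$ that satisfies $\rho$ is realized at a state satisfying $\phi$, and therefore satisfies $\psi$. So $\rho$ is a uniform interpolant.

*$3\Rightarrow1$.* Suppose that $s\in\mathsf FX$ and $t\in\mathsf FY$ match over a finite surjective pullback but have no amalgam. Then $Z\neq\emptyset$. Choose disjoint finite sets $V_0,W_1,W_2$ of variables, a surjection $e_0:2^{V_0}\to Z$, and maps
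$$e_1:2^{V_0}\times2^{W_1}\to X,\qquad e_2:2^{V_0}\times2^{W_2}\to Y$$
such that each $e_i(\alpha,-)$ has the fibre over $e_0(\alpha)$ as its image.

In any model, the valuation induces maps $\bar e_1$ to $X$ and $\bar e_2$ to $Y$ with $f\bar e_1=g\bar e_2$. There is a rank-1 formula $\phi$ over $V_0\cup W_1$ saying that $\mathsf F\bar e_1$ sends the current transition structure to $s$. There is a corresponding formula $\psi$ over $V_0\cup W_2$ for $t$. A state satisfying both would yield an amalgam, so $\phi\to\neg\psi$ is valid.

Let $d\in\mathsf F1$ be the common image of $s$ and $t$, and let $\sigma$ be a section of $e_0$. Define a model on $X\sqcup\{*\}$ as follows.

- The root $*$ has transition structure $s$ and satisfies no variables.
- The transition structure of $x\in X$ is the image of $d$ under the map picking $x$.
- The valuation of $x$ is some $(\sigma f(x),\beta)$ that $e_1$ sends to $x$.

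The root satisfies $\phi$. Similarly, we obtain a model on $Y\sqcup\{*\}$ whose root satisfies $\psi$. The maps $f$ and $g$ extend to coalgebra morphisms into a common model on $Z\sqcup\{*\}$, and these preserve the variables in $V_0$. So the two roots satisfy the same formulas over $V_0$, and $\phi\to\neg\psi$ has no interpolant. ∎

**Proof of Lemma 4.2.** Choose all bits $c_\lambda(j)$ independently and uniformly, and let $L$ be the number of labels. Condition (C2) fails with probability at most $2L\cdot2^{-(Q/4-1)}$.

For (C1), fix $(\lambda,\lambda',\varphi)$ with $\lambda\neq\lambda'$ or $\varphi\ne\mathrm{id}$. A non-identity affine map of $\mathbb Z/Q$ has at most $Q/2$ fixed points. So at least $Q/2-4$ of the equations $c_\lambda(j)=c_{\lambda'}(\varphi(j))$ relate two different bits. Each bit occurs in at most two of them, so at least a third of these equations involve pairwise disjoint pairs of bits. Hence (C1) fails with probability at most $L^2Q^2\,2^{-(Q/2-4)/3}$.

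Both bounds tend to $0$ as $k$ grows. A code therefore exists, and can be found by search. ∎

**Proof of Proposition 6.2.** Call a finite surjective pullback *elementary* if $f$ and $g$ each identify exactly one pair of points. Weak preservation of elementary pullbacks implies that of all finite surjective ones, by induction on $|P|-|Z|$. Indeed, the case where $f$ or $g$ is bijective is trivial. If, say, $f$ factors into two non-bijective surjections, then the square is a pasting of two finite surjective pullbacks with smaller value of $|P|-|Z|$.

With $n$ normal unary modalities, a structure on a finite set consists of $n$ successor sets. Give each point the *colour* recording which of these sets contain it. Suppose the axioms use $\ell$ variables, and put $N=2^\ell$. Truth of the axioms under a valuation depends only on the images of the colour classes in $2^\ell$. Hence their validity depends only on the sizes of the colour classes, truncated at $N$.

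In an elementary pullback, all but at most two points of $Z$ have a unique preimage in each of $X$, $Y$ and $P$. These preimages have the same colour in $s$, in $t$ and in any amalgam. If more than $N$ such points share a colour, we can delete one of them from all four sets. This affects neither the validity of the axioms nor the existence of an amalgam. It therefore suffices to check the elementary pullbacks with $|Z|\le2^nN+2$, and Proposition 3.1 applies. ∎
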